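\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Beyond the golden ratio]{Beyond the golden ratio\\ for almost union-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider families of $N$ sets in which all but a fraction $N^{-\delta}$ of the pairs have their union in the family. Let $c(\delta)$ be the largest element frequency that can be guaranteed in such families as $N\to\infty$. Chase and Lovett proved that $c(\delta)\ge\psi:=(3-\sqrt5)/2$, and that $\psi$ is optimal if the exceptional fraction is only assumed to tend to zero. The larger constant of Costa and Sadhu was proved for families with no exceptional pair.

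We extend their theorem to a polynomially small error:
\[
 c(1/30)\ge0.3828852549667978 .
\]
We also give an explicit improvement on $\psi$ for every $\delta>0$. We then find the optimal constant to first order:
\[
 c(\delta)=\psi+(0.12175\ldots+o(1))\sqrt\delta\qquad(\delta\to0).
\]
For $\delta>1$, determining $c(\delta)$ is the original union-closed sets problem.
\end{abstract}

\maketitle

\section{Introduction}

Frankl's union-closed sets conjecture predicts that if a finite family is closed under unions and has a nonempty member, then some element lies in at least half of the members; its history is told in~\cite{bs}. For any finite family $\cF$ with a nonempty member, put
\[
 \freq(\cF):=\max_i\frac{|\{A\in\cF:i\in A\}|}{|\cF|},
 \qquad
 \err(\cF):=\frac{|\{(A,B)\in\cF^2:A\cup B\notin\cF\}|}{|\cF|^2}.
\]
Write $c_{\mathrm{UC}}$ for the infimum of $\freq(\cF)$ over the families with $\err(\cF)=0$. For $\delta>0$, define
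\[
 c(\delta):=\lim_{N_0\to\infty}
 \inf\bigl\{\freq(\cF):|\cF|\ge N_0,\ \err(\cF)\le|\cF|^{-\delta}\bigr\}.
\]
Direct powers of a union-closed family are union-closed and have the same frequencies. Hence $c(\delta)\le c_{\mathrm{UC}}$, and every lower bound for $c(\delta)$ is also one for $c_{\mathrm{UC}}$.

Gilmer~\cite{gilmer} used entropy to show that $c_{\mathrm{UC}}>0$. His constant was raised to
\[
 \psi:=\frac{3-\sqrt5}2=0.381966\ldots
\]
in~\cite{ahs,cl,pebody,sawin}. Chase and Lovett~\cite{cl} showed that the bound $\psi-o(1)$ needs only $\err(\cF)=o(1)$, and that it cannot be improved under that hypothesis. For exactly union-closed families, dependent couplings do better. They were proposed by Sawin~\cite{sawin} and developed by Yu~\cite{yu}, Cambie~\cite{cambie} and Liu~\cite{liu}. Costa and Sadhu~\cite{cs} reached
\[
 c_{\mathrm{UC}}\ge c_0:=0.3828852549667978,
\]
and Jiang~\cite{jiang} obtained $0.38288525$. Corrections that vanish as $|\cF|\to\infty$ are given in~\cite{jahangiri,jiang}.

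This paper asks how much closure is needed to pass $\psi$. A dependent coupling can be concentrated on the exceptional pairs, so its gain in entropy must be weighed against its density with respect to independent sampling. Our first result is that the Costa--Sadhu bound tolerates $|\cF|^{2-1/30}$ exceptional pairs, and that any power saving beats $\psi$.

\begin{theorem}\label{thm:explicit}
For every $\delta>0$,
\[
 c(\delta)\ge\psi+(c_0-\psi)\min\bigl\{1,\sqrt{30\delta}\bigr\}.
\]
In particular, $c(1/30)\ge0.3828852549667978$.
\end{theorem}

Logarithms are natural, $H$ is Shannon entropy, and $h(x):=-x\log x-(1-x)\log(1-x)$, with $h(0)=h(1)=0$. Set
\[
 \varphi:=1-\psi=\frac{\sqrt5-1}2,
 \qquad v:=\varphi(1-\varphi),
 \qquad \kappa:=v\sqrt{\frac{2h(\varphi)}5}=0.12175\ldots.
\]
Our main result gives the exact rate at which the optimal constant leaves $\psi$.

\begin{theorem}\label{thm:main}
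As $\delta\to0^+$,
\[
 c(\delta)=\psi+(\kappa+o(1))\sqrt\delta .
\]
\end{theorem}

Thus a sufficiently large family of $N$ sets with all frequencies at most $\psi+\eps$ has at least $N^{2-(\kappa^{-2}+o(1))\eps^2}$ pairs whose union is not a member, and the coefficient $\kappa^{-2}=67.4\ldots$ is best possible as $\eps\to0$.

The proof in~\cite{cs} averages the entropies of an independent and a dependent union. Most of the weight goes to the independent one, because dependence may destroy the contribution of coordinates that are almost determined by earlier ones. Such an average loses a constant factor in Theorem~\ref{thm:main}. We use a single coupling instead. It introduces dependence only inside the intersection of two further random members of $\cF$. This intersection misses most of the almost determined coordinates, and averaging over it lowers the density of the coupling to the optimal value.

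The improvement on~\cite{cs} is in the hypothesis: we do not raise the lower bound for $c_{\mathrm{UC}}$ itself. Theorem~\ref{thm:explicit} quotes two computer-assisted inequalities from~\cite{cs}, while Theorem~\ref{thm:main} uses no computation. Section~7 shows that $c(\delta)<1/2$ for $\delta<1$, and that $c(\delta)=c_{\mathrm{UC}}$ for $\delta>1$.

\medskip
\noindent\textbf{Roadmap.}
Section~2 sets up the entropy criterion and the couplings. Section~3 deduces Theorem~\ref{thm:explicit} from a pointwise inequality and a second-moment estimate, which are proved in Sections~4 and~5. Section~6 contains the lower bound in Theorem~\ref{thm:main}, and Section~7 the matching construction.

\section{An entropy criterion and sequential couplings}

This section bounds the entropy of a union from above in terms of the exceptional pairs, and from below for a class of couplings based on Liu's Example~5.

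After identifying elements that lie in the same members, we may take the ground set to be $[n]$. Encode $A\in\cF$ by the vector $X\in\{0,1\}^n$ with $X_i=1$ exactly when $i\notin A$. Unions become coordinatewise products $XY$. Let $\cX$ be the set of these vectors, and put
\[
 N:=|\cX|\ge2,\qquad L:=\log N,\qquad
 \cB:=\{(X,Y)\in\cX^2:XY\notin\cX\}.
\]
The symbols $\PP_0$, $\E_0$ and $H_0$ refer to independent uniform samples from $\cX$. Thus $\PP_0(\cB)=\err(\cF)$, and $m_i:=\E_0X_i\ge1-\freq(\cF)$ for every $i$.

\begin{lemma}\label{lem:criterion}
Every random pair $(X,Y)$ in $\cX^2$ satisfies
\[
 H(XY)\le\bigl(1+\PP(\cB)\bigr)L+\log2 .
\]
\end{lemma}

\begin{proof}
Revealing whether $\cB$ occurs costs at most $\log2$. The product takes at most $N$ values off $\cB$, and at most $N^2$ values on $\cB$.
\end{proof}

Fix an order of the coordinates. Let $\xi_i$ be the conditional probability, under the uniform law on $\cX$, that $X_i=1$ given the coordinates of $X$ that precede $i$. Let $\eta_i$ be the same function of $Y$. For the natural order $1,\dots,n$ we write $x_i,y_i$ instead. Put $p_x(1):=x$ and $p_x(0):=1-x$.

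\begin{definition}
A \emph{sequential coupling with strengths $t_i\in[0,1]$} generates $(X,Y)$ in the chosen order by the rule
\begin{equation}\label{eq:step}
 \PP(X_i=a,Y_i=b\mid\text{past})
 =p_{\xi_i}(a)\,p_{\eta_i}(b)\bigl(1+t_i(a-\xi_i)(b-\eta_i)\bigr).
\end{equation}
Each $t_i$ may depend on the past.
\end{definition}

For constant strength $\ell^2$ this is Liu's Example~5~\cite{liu}, in the parametrization of~\cite{cs}. The conditional probability that $X_iY_i=1$ is $r_{t_i}(\xi_i,\eta_i)$, where
\[
 r_t(x,y):=xy+t\,x(1-x)y(1-y).
\]
Part~(c) below is Liu's positive-correlation property. Part~(d) is a sequential form of the tensorization of maximal correlation~\cite{witsenhausen}, a notion that Yu~\cite{yu} applied to this problem.

\begin{lemma}\label{lem:coupling}
A sequential coupling has the following properties.
\begin{enumerate}
\item[(a)] Both $X$ and $Y$ are uniform on $\cX$, and
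\[
 \sum_i\E h(\xi_i)=L,\qquad H(XY)\ge\sum_i\E h\bigl(r_{t_i}(\xi_i,\eta_i)\bigr).
\]
\item[(b)] Its density with respect to $\PP_0$ is $\prod_i\bigl(1+t_i(X_i-\xi_i)(Y_i-\eta_i)\bigr)$.
\item[(c)] If the strengths all equal a constant $t$, then $\E g(X)g(Y)\ge(\E g(X))^2$ for every $g:\cX\to\mathbb R$.
\item[(d)] If $t_i\le t$ for all $i$, then $|\Cov(f(X),g(Y))|\le t\sqrt{\Var f(X)\Var g(Y)}$ for all $f,g:\cX\to\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The marginals of \eqref{eq:step} are $p_{\xi_i}$ and $p_{\eta_i}$, so both vectors are uniform. The rest of~(a) follows from the chain rule, because the joint past determines the past of $XY$. Multiplying \eqref{eq:step} over $i$ gives~(b).

For~(c), take independent uniform signs $e_i$. Given the signs, generate $X$ with transition probabilities $p_{\xi_i}(a)(1+e_i\sqrt t\,(a-\xi_i))$, and generate $Y$ independently in the same way. Averaging over $e_i$ recovers \eqref{eq:step}. Hence $\E g(X)g(Y)=\E\bigl[\E[g(X)\mid e]^2\bigr]\ge(\E g(X))^2$.

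For~(d), use the martingale expansions
\[
 f(X)-\E f(X)=\sum_ia_i(X_i-\xi_i),\qquad
 g(Y)-\E g(Y)=\sum_ib_i(Y_i-\eta_i),
\]
where $a_i$ depends on the past of $X$ and $b_i$ on that of $Y$. The summands are also martingale differences for the joint past. Therefore
\[
 \Cov(f(X),g(Y))=\sum_i\E\bigl[t_ia_ib_i\,\xi_i(1-\xi_i)\eta_i(1-\eta_i)\bigr].
\]
The two variances are $\sum_i\E[a_i^2\xi_i(1-\xi_i)]$ and $\sum_i\E[b_i^2\eta_i(1-\eta_i)]$, so Cauchy--Schwarz gives the claim.
\end{proof}

For a probability measure $P$ on $[0,1]$, set
\[
 m(P):=\int x\dd P,\qquad w(P):=\int h\dd P,\qquad
 Q(P):=\iint h(xy)\,P(\mathrm dx)P(\mathrm dy).
\]
Let $P_i$ be the law of $x_i$, and let $w_i:=w(P_i)$. Then
\begin{equation}\label{eq:independent}
 m(P_i)=m_i,\qquad \sum_iw_i=L,\qquad H_0(XY)\ge\sum_iQ(P_i).
\end{equation}

\section{The explicit threshold}

Here we reduce Theorem~\ref{thm:explicit} to two lemmas and to the following result of Costa and Sadhu~\cite[Lemmas~6.1 and~6.2]{cs}.

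\begin{proposition}[Costa--Sadhu]\label{prop:cs}
Let
\[
 \tau_0:=\Bigl(\frac{1409}{2000}\Bigr)^2,\qquad m_0:=1-c_0,\qquad
 \alpha_0:=\frac1{2m_0}+\frac1{8\cdot10^8},\qquad \beta_0:=1-\alpha_0>0,
\]
and let $b_1(x):=\sqrt{h(r_{\tau_0}(x,x))}$. For all $x,y\in[0,1]$,
\[
 h(r_{\tau_0}(x,y))\ge b_1(x)b_1(y),\qquad
 \alpha_0h(xy)+\beta_0b_1(x)b_1(y)\ge\frac{xh(y)+yh(x)}{2m_0}.
\]
\end{proposition}

The first lemma is the counterpart at strength zero. Put $b_0(x):=\sqrt{h(x^2)}$. The inequality between the outer terms in \eqref{eq:golden} is that of~\cite{cl}.

\begin{lemma}\label{lem:golden}
For all $x,y\in[0,1]$ we have $h(xy)\ge b_0(x)b_0(y)$ and
\begin{equation}\label{eq:golden}
 xh(y)+yh(x)\le h(xy)+(2\varphi-1)b_0(x)b_0(y)\le2\varphi\,h(xy).
\end{equation}
If $xy>0$ and the outer terms are equal, then $x=y\in\{\varphi,1\}$.
\end{lemma}

\begin{lemma}\label{lem:moment}
A sequential coupling of constant strength $t\le1/2$ satisfies
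\[
 \PP(\cB)^2\le N^{2t^2/15}\err(\cF).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose that $\err(\cF)\le N^{-\delta}$. Put $\theta:=1-\freq(\cF)$ and $s:=\min\{1,\sqrt{30\delta}\}$. Let $(X,Y)$ be the sequential coupling in the natural order with constant strength $t:=s\tau_0$. Since $\tau_0<1/2$, we have $2t^2/15<s^2/30\le\delta$. By Lemmas~\ref{lem:moment} and~\ref{lem:criterion}, both $H(XY)$ and $H_0(XY)$ are at most $(1+o(1))L$ as $N\to\infty$.

Concavity of $h$, Lemma~\ref{lem:golden} and Proposition~\ref{prop:cs} give
\[
 h(r_t(x,y))\ge(1-s)b_0(x)b_0(y)+s\,b_1(x)b_1(y).
\]
Parts~(a) and~(c) of Lemma~\ref{lem:coupling} then give
\[
 H(XY)\ge\sum_i\Bigl[(1-s)\Bigl(\int b_0\dd P_i\Bigr)^2+s\Bigl(\int b_1\dd P_i\Bigr)^2\Bigr].
\]
As $\alpha_0>1/(2\varphi)$ and $h(xy)\ge b_0(x)b_0(y)$, the first inequality in \eqref{eq:golden} implies
\[
 \alpha_0h(xy)+\beta_0b_0(x)b_0(y)\ge\frac{xh(y)+yh(x)}{2\varphi}.
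\]
Average this with the second inequality of Proposition~\ref{prop:cs}, using the weights $1-s$ and $s$. Integrating against $P_i\otimes P_i$ and summing with \eqref{eq:independent}, we obtain
\[
 (1+o(1))L\ge\alpha_0H_0(XY)+\beta_0H(XY)
 \ge\Bigl(\frac{1-s}\varphi+\frac s{m_0}\Bigr)\theta L
 \ge\frac{\theta L}{(1-s)\varphi+sm_0}.
\]
Thus $\freq(\cF)\ge(1-s)\psi+sc_0-o(1)$.
\end{proof}

\section{The pointwise inequality at the golden ratio}

We now prove Lemma~\ref{lem:golden}, and then derive the stability statement needed in Section~6. We shall use the identities $\varphi^2=1-\varphi$ and
\begin{equation}\label{eq:hphi}
 h(\varphi)=(\varphi+2\varphi^2)\log\frac1\varphi=\sqrt5\,\varphi\log\frac1\varphi .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:golden}]
We repeat Boppana's argument~\cite{boppana} on the diagonal, since we need its equality cases. Let $f(x):=\varphi h(x^2)-xh(x)$. Then $f$ vanishes at $0,\varphi,1$, and $f'$ vanishes at $0$ and, by \eqref{eq:hphi}, at $\varphi$. Moreover,
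\[
 f'''(x)=\frac{(2-x)(1+x)^2-4\varphi(1+x^2)}{x(1-x^2)^2}.
\]
The numerator is a cubic whose leading and constant coefficients are negative. It therefore has a negative root, and at most two roots in $(0,1)$. A further zero of $f$ would give five zeros of $f'$ in $[0,1)$, and hence three zeros of $f'''$ in $(0,1)$, by Rolle's theorem. So there is none. Since $h(x^2)\sim2xh(x)$ at both endpoints and $2\varphi>1$, we conclude that $f>0$ outside $\{0,\varphi,1\}$.

All terms of the lemma vanish if $xy=0$, so assume $xy>0$. As in~\cite{cs}, expand
\[
 G(u):=e^uh(e^{-u})=u+\sum_{k\ge1}\frac{1-e^{-ku}}{k(k+1)}\qquad(u\ge0).
\]
This function is nonnegative and strictly concave. Thus $G(u+u')\ge\sqrt{G(2u)G(2u')}$, with equality only if $u=u'$. In other words, $h(xy)\ge b_0(x)b_0(y)$, with equality only if $x=y$. This gives the second inequality in \eqref{eq:golden}.

The same series shows that
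\[
 \iota(x,y):=xh(y)+yh(x)-h(xy)=xy\sum_{k\ge1}\frac{(1-x^k)(1-y^k)}{k(k+1)}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:iota}
 \iota(x,y)\le\sqrt{\iota(x,x)\iota(y,y)}.
\end{equation}
Since $f\ge0$ means $\iota(x,x)\le(2\varphi-1)h(x^2)$, the first inequality in \eqref{eq:golden} follows. Equality of the outer terms forces $x=y$ and then $f(x)=0$.
\end{proof}

Integrating \eqref{eq:golden} gives $Q(P)\ge m(P)w(P)/\varphi$. The next lemma identifies two situations in which there is a surplus.

\begin{lemma}\label{lem:stability}
\leavevmode
\begin{enumerate}
\item[(a)] There is an absolute constant $w_*>0$ such that, if $m(P)\ge\theta\ge3/5$ and $w(P)\le w_*$, then
\[
 Q(P)\ge\Bigl(\frac\theta\varphi+\frac15\Bigr)w(P).
\]
\item[(b)] For every $\omega>0$ there is $\gamma=\gamma(\omega)>0$ such that $Q(P)\ge w(P)+\gamma$ whenever
\[
 m(P)\ge\varphi-\gamma,\qquad w(P)\ge\omega,\qquad \int(x-\varphi)^2\dd P\ge\omega .
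\]
\end{enumerate}
\end{lemma}

\begin{proof}
At both endpoints, $\iota(x,x)=2xh(x)-h(x^2)=o(h(x))$. Hence $\sqrt{\iota(x,x)}\le\frac1{10}\sqrt{h(x)}+C_0h(x)$ on $[0,1]$ for some constant $C_0$. Write $w=w(P)$. By \eqref{eq:iota} and Jensen's inequality,
\[
 Q(P)\ge2\theta w-\Bigl(\frac{\sqrt w}{10}+C_0w\Bigr)^2\ge\Bigl(2\theta-\frac1{50}\Bigr)w
\]
when $w$ is small enough. As $(2-1/\varphi)\theta>0.229$, this proves~(a).

If~(b) failed, weak compactness would give a measure $P$, other than the point mass at $\varphi$, with $m(P)\ge\varphi$, $w(P)\ge\omega$ and $Q(P)\le w(P)$. Then $m(P)=\varphi$, and the outer terms of \eqref{eq:golden} agree for all $x,y$ in the support of $P$. The support therefore lies in $\{0,\varphi\}$ or in $\{0,1\}$. The second possibility contradicts $w(P)>0$. In the first, $m(P)=\varphi$ makes $P$ the point mass at $\varphi$, again a contradiction.
\end{proof}

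\section{The second-moment estimate}

The bound in Lemma~\ref{lem:moment} involves $N$ but not the dimension $n$. The reason is that, under the uniform law, the transition probabilities along every member of $\cX$ have the same product $1/N$.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
We may assume $t>0$. Let $\rho$ be the density in Lemma~\ref{lem:coupling}(b), and put $\lambda:=t^2/15\le1/60$. By Cauchy--Schwarz, it is enough to show that $\E_0\rho^2\le N^{2\lambda}$. Since $\prod_ip_{\xi_i}(X_i)=1/N$ on $\cX$,
\[
 N^{-2\lambda}\E_0\rho^2=\sum_{X,Y\in\cX}\prod_i
 p_{\xi_i}(X_i)^{1+\lambda}p_{\eta_i}(Y_i)^{1+\lambda}
 \bigl(1+t(X_i-\xi_i)(Y_i-\eta_i)\bigr)^2 .
\]
Sum over the coordinates from last to first. With $\mu_k(x):=\sum_{a\in\{0,1\}}p_x(a)^{1+\lambda}(a-x)^k$, each step contributes a factor of the form
\[
 \mu_0(x)\mu_0(y)+2t\mu_1(x)\mu_1(y)+t^2\mu_2(x)\mu_2(y).
\]
We claim that this is at most $1$. By Cauchy--Schwarz we may take $y=x$, and by symmetry $x\le1/2$. The case $x=0$ is immediate.

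Put $z:=x(1-x)\le1/4$. From $u^\lambda\le1-\lambda(1-u)$ we get $\mu_0\le1-2\lambda z$, so that $\mu_0^2\le1-4\lambda z+\lambda^2z$. Next,
\[
 |\mu_1|=z\bigl((1-x)^\lambda-x^\lambda\bigr)\le z\lambda\log\frac1x,
\]
and $x\log^2x\le1$ gives $\mu_1^2\le\lambda^2z$. Finally, $0\le\mu_2\le z$. Therefore
\[
 \mu_0^2+2t\mu_1^2+t^2\mu_2^2\le1-z\Bigl(4\lambda-2\lambda^2-\frac{t^2}4\Bigr)
 =1-z\lambda\Bigl(\frac14-2\lambda\Bigr)\le1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

This section proves the lower bound; the upper bound is Proposition~\ref{prop:slice}. Fix a constant $C>\kappa^{-2}=5/(2v^2h(\varphi))$. We show that
\begin{equation}\label{eq:goal}
 c(C\eps^2)\ge\psi+\eps\qquad\text{for all sufficiently small }\eps>0.
\end{equation}
Suppose not. Then there is a sequence of values $\eps\to0$, each with a family satisfying
\begin{equation}\label{eq:assume}
 \err(\cF)\le e^{-C\eps^2L},\qquad m_i\ge\theta:=\varphi-\eps\quad(i\in[n]),\qquad L\ge\eps^{-5}.
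\end{equation}
In this section $o(\cdot)$ and $O(\cdot)$ refer to that sequence, and we discard finitely many of its terms when necessary. Choose a constant $K$ with
\begin{equation}\label{eq:K}
 \frac{Kv^2}{\sqrt5}>1,\qquad \frac{K^2v^2}{2h(\varphi)}<C .
\end{equation}
Lemma~\ref{lem:criterion} and \eqref{eq:assume} give
\begin{equation}\label{eq:tight}
 H_0(XY)\le\frac\theta\varphi L+O(\eps L).
\end{equation}
So the bound for independent samples is almost attained. The next two lemmas draw the consequences.

\begin{lemma}\label{lem:core}
There is a positive sequence $\omega=o(1)$ such that the set $T:=\{i:w_i\ge\omega\}$ and its size $M:=|T|$ satisfy
\[
 M=(1+o(1))\frac L{h(\varphi)},\qquad \sum_{i\in T}\E_0(x_i-\varphi)^2=o(M).
\]
\end{lemma}

\begin{proof}
The numbers $S_i:=Q(P_i)-\theta w_i/\varphi$ are nonnegative, and $\sum_iS_i=O(\eps L)$ by \eqref{eq:independent} and \eqref{eq:tight}. Let $\omega\to0$ so slowly that $\eps/\gamma(\omega)\to0$. Lemma~\ref{lem:stability}(a) gives $\sum_{i\notin T}w_i\le5\sum_iS_i=o(L)$. By Lemma~\ref{lem:stability}(b), only $O(\eps L/\gamma(\omega))=o(L)$ indices $i\in T$ have $\E_0(x_i-\varphi)^2\ge\omega$. For the other indices in $T$ we have $w_i=h(\varphi)+o(1)$ uniformly. Both claims now follow from $\sum_iw_i=L$.
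\end{proof}

For $V\subseteq[n]$, the \emph{$V$-order} lists $V$ increasingly and then its complement increasingly. From now on $\xi_i,\eta_i$ refer to the $V$-order, while $x_i,y_i$ still refer to the natural order. For fixed $V$, put $w_{i,V}:=\E_0h(\xi_i)$.

If $i\in V$, then $\xi_i$ is a conditional expectation of $x_i$. If $i\notin V$, then $x_i$ is a conditional expectation of $\xi_i$. Hence
\begin{equation}\label{eq:order}
 w_{i,V}\ge w_i\quad(i\in V),\qquad w_{i,V}\le w_i\quad(i\notin V),\qquad \sum_iw_{i,V}=L .
\end{equation}

Let $\mathbf Z=(Z,Z')$ consist of two independent uniform samples from $\cX$. Under $\PP_0$ it is independent of $(X,Y)$. Define
\[
 J_i:=(1-Z_i)(1-Z_i'),\qquad V:=\{i:J_i=0\}.
\]
The complement of $V$ is the intersection of the two corresponding members of $\cF$.

\begin{lemma}\label{lem:reorder}
For this random set $V$,
\[
 \sum_i\E_0|w_{i,V}-w_i|=O(\eps L),\qquad \sum_i\E_0(\xi_i-x_i)^2=O(\eps L).
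\]
\end{lemma}

\begin{proof}
For a fixed set $I$, put $D(I):=H_0((X_i)_{i\in I})-\sum_{i\in I}w_i$. This is the slack in the chain-rule proof of Shearer's lemma. It is nonnegative and submodular, hence subadditive. By \eqref{eq:order},
\[
 \sum_i|w_{i,V}-w_i|=2D(V).
\]

Let $X,Y$ be independent and uniform, and let $I_Y:=\{i:Y_i=1\}$. Given $Y_{<i}$ and $(XY)_{<i}$, the bits $X_i$ and $Y_i$ are independent. Their means are $\tilde x_i$ and $y_i$, where $\tilde x_i$ is the conditional probability of $X_i=1$ given the coordinates $X_j$ with $j\in I_Y$ and $j<i$. The chain rule and \eqref{eq:golden} give
\begin{align*}
 2\varphi H_0(XY)&\ge\sum_i\E_0\bigl[y_ih(\tilde x_i)+\tilde x_ih(y_i)\bigr]
 =\sum_i\E_0\bigl[Y_ih(\tilde x_i)+X_ih(y_i)\bigr]\\
 &=\E_0D(I_Y)+2\sum_im_iw_i\ \ge\ \E_0D(I_Y)+2\theta L .
\end{align*}
Thus $\E_0D(I_Y)=O(\eps L)$ by \eqref{eq:tight}. Since $V=I_Z\cup I_{Z'}$, subadditivity gives the first claim.

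The function $h(x)+2x^2$ is concave. Conditional Jensen's inequality therefore gives $2\E_0[(\xi_i-x_i)^2\mid V]\le|w_{i,V}-w_i|$, and the second claim follows.
\end{proof}

\medskip
\noindent\textbf{The coupling.}
Put
\[
 \nu:=\psi^2,\qquad t:=\frac{K\eps}\nu,\qquad \nu_i:=\E_0[J_i\mid Z_{<i},Z'_{<i}].
\]
Thus $\nu_i$ is a product of two independent copies of $1-x_i$. Let
\[
 \Delta_i:=(x_i-\varphi)^2+(y_i-\varphi)^2+(\xi_i-\varphi)^2+(\eta_i-\varphi)^2+(\nu_i-\nu)^2 .
\]
By Lemmas~\ref{lem:core} and~\ref{lem:reorder}, there is a positive sequence $\zeta=o(1)$ with
\begin{equation}\label{eq:Delta}
 \E_0\sum_{i\in T}\Delta_i\le\zeta^2M .
\end{equation}
Define the following initial segment of $T$:
\[
 T':=\Bigl\{i\in T:\sum_{j\in T,\ j\le i}\Delta_j\le\zeta M\Bigr\}.
\]
Sample $\mathbf Z$, and then run the sequential coupling in the $V$-order with strengths
\[
 t_i:=\begin{cases}t,&i\in T'\setminus V,\\0,&\text{otherwise}.\end{cases}
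\]
This is allowed: when an index $i\notin V$ is reached, every $\Delta_j$ with $j\le i$ is already known. Write $\PP$ for the resulting law of $(\mathbf Z,X,Y)$.

By Lemma~\ref{lem:coupling}(a), the pairs $(\mathbf Z,X)$ and $(\mathbf Z,Y)$ have the same laws under $\PP$ as under $\PP_0$. Each term of $\Delta_i$ depends on only one of these pairs. So \eqref{eq:Delta} also holds under $\PP$, and Markov's inequality gives $\PP(T'\ne T)\le\zeta$.

\begin{proposition}\label{prop:gain}
Under $\PP$,
\[
 H(XY)\ge L+\Bigl(\frac{Kv^2}{\sqrt5}-1-o(1)\Bigr)\frac{\eps L}\varphi .
\]
\end{proposition}

\begin{proof}
Conditioning on $\mathbf Z$ and using Lemma~\ref{lem:coupling}(a), we have $H(XY)\ge\sum_i\E h(r_{t_i}(\xi_i,\eta_i))$. Relative entropy is at most $\chi^2$-divergence, so $h(p+u)\ge h(p)+uh'(p)-u^2/(p(1-p))$. Since $x(1-x)y(1-y)\le xy(1-xy)$, this yields
\[
 h(r_{t_i}(x,y))\ge h(xy)+t_i\,q(x,y)-t_i^2,\qquad q(x,y):=x(1-x)y(1-y)h'(xy).
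\]
Here $q$, taken to be zero on the boundary, is continuous on $[0,1]^2$. Hence
\begin{equation}\label{eq:split}
 H(XY)\ge\sum_i\E h(\xi_i\eta_i)+t\,\E\sum_{i\in T'}J_i\,q(\xi_i,\eta_i)-t^2M .
\end{equation}

By \eqref{eq:Delta} and $\PP(T'\ne T)\le\zeta$, replacing $T'$ by $T$ and $q(\xi_i,\eta_i)$ by $q(\varphi,\varphi)=v^2\log(1/\varphi)$ changes the second expectation by $o(M)$. Also $\sum_{i\in T}\E J_i=\sum_{i\in T}\E\nu_i=(\nu+o(1))M$. By Lemma~\ref{lem:core} and \eqref{eq:hphi}, the last two terms of \eqref{eq:split} therefore add up to
\[
 \Bigl(\frac{Kv^2}{\sqrt5}+o(1)\Bigr)\frac{\eps L}\varphi .
\]
It remains to show that
\begin{equation}\label{eq:baseline}
 \sum_i\E h(\xi_i\eta_i)\ge\frac\theta\varphi L-o(\eps L).
\end{equation}
Put $E_i:=\E[h(\xi_i\eta_i)\mid\mathbf Z]-\theta w_{i,V}/\varphi$. By \eqref{eq:order}, inequality \eqref{eq:baseline} says that $\sum_i\E E_i\ge-o(\eps L)$.

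\smallskip
\noindent\emph{Case A: $i\in T$.} Apply \eqref{eq:golden}, and then Lemma~\ref{lem:coupling}(d) conditionally on $\mathbf Z$ to the products $\xi_ih(\eta_i)$ and $h(\xi_i)\eta_i$. This gives
\[
 E_i\ge-\frac t\varphi\sqrt{\Var(\xi_i\mid\mathbf Z)}.
\]
Cauchy--Schwarz and \eqref{eq:Delta} now yield $\sum_{i\in T}\E E_i\ge-t\zeta M/\varphi=-o(\eps L)$.

\smallskip
\noindent\emph{Case B: $i\notin T$.} Here $w_i<\omega\le w_*/2$. If $i\notin V$, we use only $E_i\ge-w_{i,V}\ge-w_i$.

If $i\in V$, all earlier strengths are zero, so $\xi_i$ and $\eta_i$ are independent and identically distributed given $\mathbf Z$. When $w_{i,V}\le w_*$, Lemma~\ref{lem:stability}(a) gives $E_i\ge w_{i,V}/5\ge w_i/5$. Otherwise $E_i\ge0$ and $w_{i,V}-w_i\ge w_*/2$. In both situations,
\[
 E_i\ge\frac{w_i}5-\frac\omega{w_*}|w_{i,V}-w_i| .
\]
Now $\PP(i\notin V)=(1-m_i)^2\le(\psi+\eps)^2<1/6$. Consequently
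\[
 \E E_i\ge\Bigl(\frac56\cdot\frac15-\frac16\Bigr)w_i-\frac\omega{w_*}\E|w_{i,V}-w_i|
 =-\frac\omega{w_*}\E|w_{i,V}-w_i| .
\]
By Lemma~\ref{lem:reorder}, the sum over $i\notin T$ is at least $-O(\omega\eps L)=-o(\eps L)$. This proves \eqref{eq:baseline}.
\end{proof}

Given $\mathbf Z$, the logarithm of the density of the coupling is typically about $\nu t^2v^2M/2$. This is too large by a factor $1/\nu$. We recover the factor from the fact that $\cB$ does not depend on $\mathbf Z$. We use the Azuma--Hoeffding inequality: martingale differences $d_i$ with $|d_i|\le a_i$ satisfy $\Pr(|\sum_id_i|\ge u)\le2\exp(-u^2/(2\sum_ia_i^2))$.

\begin{proposition}\label{prop:bad}
We have $\PP(\cB)=o(\eps)$.
\end{proposition}

\begin{proof}
Put
\[
 U_i:=(X_i-\xi_i)(Y_i-\eta_i),\qquad W_i:=(X_i-x_i)(Y_i-y_i).
\]
By Lemma~\ref{lem:coupling}(b), the density of $\PP$ with respect to $\PP_0$ is $e^\Lambda$, where
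\[
 \Lambda:=\sum_{i\in T'}\log(1+tJ_iU_i).
\]
For each of the $M+1$ initial segments $I$ of $T$, let
\[
 \Gamma_I:=\sum_{i\in I}\log\bigl(1+t(J_i-\nu_i)W_i\bigr).
\]
Under $\PP_0$ and given $(X,Y)$, the $W_i$ are constants and the $J_i-\nu_i$ are martingale differences. So $\E_0[e^{\Gamma_I}\mid X,Y]=1$. It follows that, for every real number $a$,
\begin{equation}\label{eq:change}
 \PP\bigl(\cB\cap\{\Lambda-\Gamma_{T'}\le a\}\bigr)
 \le e^a\sum_I\E_0\bigl[\mathbf 1_{\cB}\,e^{\Gamma_I}\bigr]
 =e^a(M+1)\err(\cF).
\end{equation}
We will show that, outside an event of $\PP$-probability $o(\eps)$,
\begin{equation}\label{eq:target}
 \Lambda-\Gamma_{T'}\le\Bigl(\frac{\nu^2v^2}2+o(1)\Bigr)t^2M
 =\Bigl(\frac{K^2v^2}{2h(\varphi)}+o(1)\Bigr)\eps^2L,
\end{equation}
with deterministic error terms. Since $\eps^2L\ge L^{3/5}$, the proposition then follows from \eqref{eq:assume}, \eqref{eq:K} and \eqref{eq:change}.

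All unmarked sums below run over $T'$. By the definition of $T'$ and Cauchy--Schwarz, $\sum\sqrt{\Delta_i}\le\sqrt\zeta\,M$. We have
\begin{align*}
 J_iU_i-(J_i-\nu_i)W_i&=\nu U_i+(J_i-\nu)(U_i-W_i)+(\nu_i-\nu)W_i,\\
 J_iU_i^2-(J_i-\nu_i)^2W_i^2&=(2\nu J_i-\nu^2)U_i^2+O(\sqrt{\Delta_i}).
\end{align*}
Expanding the logarithms to second order therefore gives
\begin{equation}\label{eq:expand}
 \Lambda-\Gamma_{T'}=t\nu\sum U_i-\frac{t^2}2\sum(2\nu J_i-\nu^2)U_i^2+t(R_1+R_2+R_3)+o(t^2M),
\end{equation}
where
\begin{align*}
 R_1&:=\sum(J_i-\nu)(x_i-\xi_i)\,(Y_i-\eta_i),\\
 R_2&:=\sum(J_i-\nu)(y_i-\eta_i)\,(X_i-x_i),\\
 R_3&:=\sum(\nu_i-\nu)(Y_i-y_i)\,(X_i-x_i).
\end{align*}

\smallskip
\noindent\emph{The main terms.} Work under $\PP$, given $\mathbf Z$ and in the $V$-order. Put $\sigma_i:=\xi_i(1-\xi_i)\eta_i(1-\eta_i)$, so that $\sigma_i=v^2+O(\sqrt{\Delta_i})$. By \eqref{eq:step},
\[
 \E[U_i\mid\text{past}]=t_i\sigma_i,\qquad \E[U_i^2\mid\text{past}]=\sigma_i+O(t).
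\]
Apply the Azuma--Hoeffding inequality to the sums of $U_i$, $J_iU_i$ and $(2\nu J_i-\nu^2)U_i^2$ over each fixed initial segment of $T$. Outside an event $\mathcal E$ of probability at most $6(M+1)\exp(-M^{1/3}/8)=o(\eps)$, each of these sums is within $M^{2/3}$ of the sum of its conditional means. In particular, this holds for the segment $T'$, on which $t_i=tJ_i$.

By \eqref{eq:assume}, $M^{2/3}=o(tM)$. Hence, outside $\mathcal E$, the first two terms of \eqref{eq:expand} add up to
\[
 t^2v^2\sum\Bigl(\nu J_i-\frac{2\nu J_i-\nu^2}2\Bigr)+o(t^2M)
 =\frac{\nu^2v^2}2\,t^2|T'|+o(t^2M).
\]
Outside $\mathcal E$ we also have the crude bound
\begin{equation}\label{eq:crude}
 \Lambda\le t\sum J_iU_i\le t^2M .
\end{equation}

\smallskip
\noindent\emph{The remainders.} Now work under $\PP_0$, and replace $T'$ by a fixed initial segment $I$. Given $(\mathbf Z,X)$, the sum $R_1$ is a combination, with constant coefficients, of the $Y_i-\eta_i$. These are martingale differences in the $V$-order. Given $(\mathbf Z,Y)$, the sums $R_2$ and $R_3$ are such combinations of the $X_i-x_i$, which are martingale differences in the natural order.

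On the event $T'=I$, the squared coefficients add up to at most $2\zeta M$ in each of the three cases. Apply the Azuma--Hoeffding inequality for those values of the conditioning variables that satisfy this bound, and sum over $I$. This gives
\[
 \PP_0\Bigl(\max_k|R_k|\ge\zeta^{1/4}tM\Bigr)\le6(M+1)\exp\Bigl(-\frac{t^2M}{4\sqrt\zeta}\Bigr).
\]
By \eqref{eq:crude}, the probability of the same event under $\PP$ is at most
\[
 \PP(\mathcal E)+6(M+1)\exp\Bigl(t^2M-\frac{t^2M}{4\sqrt\zeta}\Bigr)=o(\eps).
\]
Outside this event, $t(R_1+R_2+R_3)=o(t^2M)$. Together with the estimate of the main terms, this proves \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:bad} and Lemma~\ref{lem:criterion} give $H(XY)\le L+o(\eps L)$. Since $Kv^2>\sqrt5$, this contradicts Proposition~\ref{prop:gain}. Hence \eqref{eq:goal} holds for every $C>\kappa^{-2}$, which means that $c(\delta)\ge\psi+(\kappa-o(1))\sqrt\delta$. Proposition~\ref{prop:slice} below gives the reverse inequality.
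\end{proof}

\section{Limits of approximate closure}

We finish with two facts that locate $c(\delta)$ over its whole range. The first supplies the upper bound in Theorem~\ref{thm:main}. The second shows where approximate closure becomes equivalent to exact closure.

\subsection{An upper bound from a single layer}

The construction is that of Chase and Lovett~\cite{cl}, with the density of the layer as a parameter. For $\psi<c<1/2$ and $c\le u\le2c$, let $\Phi_c(u)$ be the entropy of the probability vector
\[
 (1-u,\ u-c,\ u-c,\ 2c-u).
\]
This function is concave, with maximum $2h(c)$ at $u=2c-c^2$. Note that $c<1-c<2c-c^2$. Put
\[
 \delta_*(c):=\frac{2h(c)-\Phi_c(1-c)}{h(c)}.
\]

\begin{proposition}\label{prop:slice}
If $\psi<c<1/2$ and $0<\delta<\delta_*(c)$, then $c(\delta)\le c$. Consequently $c(\delta)<1/2$ for $\delta<1$, and
\[
 c(\delta)\le\psi+\kappa\sqrt\delta+O(\delta)\qquad(\delta\to0).
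\]
\end{proposition}

\begin{proof}
Fix $b$ with $1-c<b<2c-c^2$. Let $\cF$ consist of the subsets of $[n]$ of size $\lfloor cn\rfloor$ and those of size at least $bn$. Since $b>1/2$ and $h(b)<h(c)$, the large sets form a vanishing fraction of $\cF$. Thus
\[
 \log|\cF|=(h(c)+o(1))n,\qquad \freq(\cF)=c+o(1).
\]
An exceptional pair consists of two sets of size $\lfloor cn\rfloor$ whose union has size less than $bn$. The pairs with union of size $un$ are counted by a multinomial coefficient, which is at most $e^{(\Phi_c(u)+o(1))n}$. As $\Phi_c$ increases on $[c,b]$,
\[
 \err(\cF)\le e^{-(2h(c)-\Phi_c(b)-o(1))n}.
\]
For $b$ close to $1-c$ and $n$ large, this is at most $|\cF|^{-\delta}$. This proves the first assertion.

The second follows because $\delta_*(c)\to1$ as $c\to1/2$. For the third, let $c=\psi+\eps$. Then
\[
 (2c-c^2)-(1-c)=\sqrt5\,\eps-\eps^2,\qquad \Phi_c''(2c-c^2)=-\frac1{c^2(1-c)^2}.
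\]
Taylor's theorem gives
\[
 \delta_*(\psi+\eps)=\frac{5\eps^2}{2v^2h(\varphi)}+O(\eps^3)=\frac{\eps^2}{\kappa^2}+O(\eps^3),
\]
and the stated bound follows.
\end{proof}

\subsection{Exponents larger than one}

\begin{proposition}\label{prop:removal}
For every $\delta>1$, we have $c(\delta)=c_{\mathrm{UC}}$.
\end{proposition}

\begin{proof}
We saw in the introduction that $c(\delta)\le c_{\mathrm{UC}}$. Suppose that $\err(\cF)\le N^{-\delta}$, and let $\cF'$ consist of the members that lie in no exceptional pair. Then $|\cF'|\ge N-2N^{2-\delta}=(1-o(1))N$. If $A,A'\in\cF'$, then $A\cup A'\in\cF$, and $A\cup(A'\cup B)\in\cF$ for every $B\in\cF$. So $\cF'$ is union-closed, and $\freq(\cF)\ge(1-o(1))c_{\mathrm{UC}}$.
\end{proof}

It is natural to ask whether $c(\delta_*(c))=c$ for all $c\in(\psi,1/2)$. Theorem~\ref{thm:main} confirms this to first order at $c=\psi$. A positive answer as $c\to1/2$ would imply Frankl's conjecture, and we leave the question open.

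\end{document}
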